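\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathcal D}
\newcommand{\CC}{\mathcal C}
\newcommand{\cc}{\operatorname{cc}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\Cross}{\operatorname{Cross}}
\newcommand{\Fin}{\operatorname{Fin}}
\newcommand{\Fine}{\operatorname{Fine}}
\newcommand{\Null}{\operatorname{Null}}
\newcommand{\Ner}{\operatorname{Ner}}
\newcommand{\Dim}{\operatorname{Dim}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title[Locally dense groups of homeomorphisms]{Locally dense groups of homeomorphisms and a first-order Rubin theorem}
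\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a connected topological manifold of dimension at least two, and let $G\leq\Homeo(M)$ be locally dense in the sense of Rubin. We show that $G$ interprets standard arithmetic and defines membership in its finitely generated subgroups. If $M$ is closed and $G$ satisfies a rank condition, then one sentence true in $G$ determines $M$ among all connected manifolds carrying a locally dense action. No triangulation is needed. The rank condition holds if $G$ is finitely generated, is locally approximating, or has an element with a wandering open set. It also holds for the groups of volume-preserving, Hamiltonian and contact diffeomorphisms. Finally, the theory of a locally approximating group on a compact manifold with boundary always determines the interior, but need not determine the manifold. These results extend theorems of Koberda and de la Nuez Gonz\'alez.
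\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $M$ be a connected manifold and let $G\leq\Homeo(M)$. Our manifolds are topological, Hausdorff, second countable and of positive dimension, and they have no boundary unless one is mentioned. We give $\Homeo(M)$ the compact-open topology, and $\overline G$ denotes the closure of $G$. For $U\subseteq M$ open, $G[U]$ consists of the elements of $G$ fixing $M\setminus U$ pointwise.

The group $G$ is \emph{locally dense} if $p\in\Int\cl(G[U]\cdot p)$ whenever $U$ is open and $p\in U$. By Rubin's theorem \cite{Rubin1989,Rubin1996}, the isomorphism type of such a group determines $M$. We ask whether its first-order theory already does so.

Koberda and de la Nuez Gonz\'alez \cite{KdlN} studied this question for \emph{locally approximating} groups. These are the groups for which $G[U]$ is dense in $\Homeo(M)[U]$ whenever $U$ has compact closure in a chart. Local approximation implies local density and is much stronger. For instance, it excludes every group preserving a volume form.

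\subsection{Arithmetic and membership}
Theorems 1.1 and 1.2 of \cite{KdlN} interpret arithmetic and define word evaluation in locally approximating groups on compact manifolds of dimension at least two. We show that Rubin's hypothesis suffices, and that compactness is not needed.

\begin{thm}\label{thm:arith}
Let $G$ be a locally dense group of homeomorphisms of a connected manifold $M$ with $\dim M\geq2$. Then $G$ interprets the standard structure $(\N,0,1,+,\times,\leq)$. For each $r$, the relation $h=w(g_1,\ldots,g_r)$ is definable, where $w$ is a group word coded by a number. Hence so is the relation $h\in\langle g_1,\ldots,g_r\rangle$. All formulae are parameter-free and independent of $G$ and $M$.
\end{thm}

The dimension bound is sharp, by \cite[Theorem 1.7]{KdlN}.

\subsection{Action rigidity}
The rigidity theorem \cite[Theorem 1.9]{KdlN} states that a closed PL manifold is determined by the theory of a locally approximating group, among locally approximating actions on compact manifolds. We remove the PL hypothesis and weaken the hypotheses on both groups.

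Write $M^{[2]}$ for the space of ordered pairs of distinct points of $M$. We say that $G$ has \emph{covering rank at most $r$} if, for all nonempty open $P,Q\subseteq M$ and every compact $K\subseteq M^{[2]}$, some $r$-generated subgroup $\Gamma\leq G$ satisfies
\[
K\subseteq\Gamma\cdot(P\times Q).
\]
For a locally dense group in dimension at least two, some finitely generated $\Gamma$ always works (Lemma~\ref{lem:transport}). The condition only bounds the number of generators.

\begin{thm}\label{thm:closed}
Let $M$ be a closed connected manifold with $\dim M\geq2$, and let $r\geq1$. There is a group sentence $\Theta_{M,r}$ with the following properties.
\begin{enumerate}
\item Every locally dense $G\leq\Homeo(M)$ of covering rank at most $r$ satisfies $\Theta_{M,r}$.
\item If $N$ is any connected manifold and some locally dense $H\leq\Homeo(N)$ satisfies $\Theta_{M,r}$, then $N\cong M$.
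\end{enumerate}
\end{thm}

In (2), neither compactness of $N$ nor a rank bound on $H$ is assumed. The next result shows that the hypothesis in (1) is mild.

\begin{prop}\label{prop:rank}
Let $M$ be connected of dimension $n\geq2$, and let $G\leq\Homeo(M)$ be locally dense. Each of the following implies that $G$ has finite covering rank.
\begin{enumerate}
\item The group $\overline G$ has a finitely generated dense subgroup.
\item The manifold $M$ is closed, and for some $f\in\overline G$ and some nonempty open $U$ the sets $U,fU,f^2U,\ldots$ are pairwise disjoint.
\item The manifold $M$ is the interior of a compact manifold with possibly empty boundary, and $G$ is locally approximating. Here the bound depends only on $M$.
\item The manifold $M$ is smooth, and $\overline G$ contains the flows of a vector space of compactly supported smooth vector fields whose values at any two distinct points $x,y$ span $T_xM\oplus T_yM$. Here the bound is $8n$.
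\end{enumerate}
\end{prop}

Item (1) includes all finitely generated locally dense groups. Item (4) applies to the spaces of all, of divergence-free, of Hamiltonian and of contact vector fields with compact support.

We do not know whether the rank hypothesis can be dropped altogether. That is, we leave open whether two elementarily equivalent locally dense groups on closed connected manifolds always act on homeomorphic manifolds. In a counterexample, both groups would have to fail all of (1)--(4). There is none in dimension two.

\begin{thm}\label{thm:surface}
Let $G\leq\Homeo(M)$ and $H\leq\Homeo(N)$ be locally dense, where $M$ and $N$ are closed and connected. If $\dim M=2$ and $G\equiv H$, then $N\cong M$.
\end{thm}

\subsection{Manifolds with boundary}
Locally approximating groups are defined in \cite{KdlN} on all compact connected manifolds with boundary. Such a group restricts faithfully to a locally approximating group on the interior.

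\begin{thm}\label{thm:boundary}
Let $M$ be the interior of a compact connected manifold of dimension at least two, with possibly empty boundary. There is a group sentence $\Theta_M$ which holds in every locally approximating subgroup of $\Homeo(M)$, and such that $N\cong M$ whenever $N$ is connected and some locally dense $H\leq\Homeo(N)$ satisfies $\Theta_M$.
\end{thm}

Dimension one is settled in \cite[Section 5.2]{KdlN}. Thus elementarily equivalent locally approximating groups on arbitrary compact connected manifolds act on manifolds with homeomorphic interiors.

This conclusion is optimal for the class considered in \cite{KdlN}. For large $k$, the manifolds $L(7,1)\times D^k$ and $L(7,2)\times D^k$ have homeomorphic interiors but distinct simple homotopy types \cite{Milnor}. They are therefore not homeomorphic \cite{Chapman}. The compactly supported homeomorphisms of the common interior form a locally approximating group on both. We do not decide whether the boundary is determined when both groups also approximate in boundary charts.

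\subsection{Earlier work}
From \cite{KdlN} we take the use of components of supports as counters. We also take the plan of transferring a finite cover and finishing with the $\alpha$-approximation theorem. The arguments there depend on compressing balls by group elements. We replace compression by a dynamical test for finiteness (Lemma~\ref{lem:cross}), and by an arithmetical description of null-homotopies through nerves of definable covers (Lemma~\ref{lem:null}).

First-order rigidity of full homeomorphism groups of compact manifolds is due to Kim, Koberda and de la Nuez Gonz\'alez \cite{KKdlN1}. They also proved it for diffeomorphism groups of closed manifolds, including volume-preserving ones \cite{KKdlN2}. For arbitrary noncompact manifolds, rigidity of the full homeomorphism group is independent of ZFC \cite{HKdlNR}. Classical devices are credited where they appear.

\subsection{Organization of the paper}
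Section~\ref{sec:supports} sets up supports and components, and Section~\ref{sec:arith} proves Theorem~\ref{thm:arith}. Section~\ref{sec:covers} proves Proposition~\ref{prop:rank} and constructs the definable covers. The rigidity theorems are proved in Section~\ref{sec:rigidity}.

\section{Supports and components}\label{sec:supports}

In Sections~\ref{sec:supports}--\ref{sec:covers}, $M$ is connected of dimension $n\geq2$ and $G\leq\Homeo(M)$ is locally dense. No formula will depend on $G$ or $M$.

\subsection{Extended supports and expressibility}
Set $\supp^e g=\Int\cl\{x:gx\neq x\}$. We call these sets \emph{supports}, and write $\DD$ for the set of supports of elements of $G$. If finitely many elements have supports with pairwise disjoint closures, then the support of their product is the union of their supports.

\begin{thm}[Rubin {\cite{Rubin1996}}; see {\cite[Theorem 2.1]{KdlN}}]
There is a group formula which expresses $\supp^e g\subseteq\supp^e h$ in every group of homeomorphisms of a manifold in which all rigid stabilizers of nonempty open sets are nontrivial.
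\end{thm}

Hence $\DD$ is an interpreted sort, and inclusion, disjointness, the action of $G$ on $\DD$ and the relation $g\in G[V]$ are definable. By local density, each point is moved by elements supported in arbitrarily small neighborhoods of it. So $\DD$ is a basis of the topology. These remarks also hold in dimension one.

We call an open set \emph{definable} if the set of supports contained in it is definable. Since $\DD$ is a basis, inclusions among definable open sets are first-order, and so is nonemptiness of their intersections.

\begin{lem}[Transport]\label{lem:transport}
Let $O\subseteq M$ be open and connected, let $x_1,\ldots,x_k\in O$ be distinct, and let $V_1,\ldots,V_k\subseteq O$ be nonempty and open. Some $g\in G$ with compact support in $O$ satisfies $gx_i\in V_i$ for all $i$. In particular, for nonempty open $P,Q\subseteq M$, finitely many translates of $P\times Q$ cover any given compact subset of $M^{[2]}$.
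\end{lem}

\begin{proof}
Let $C$ be the closure in $O$ of the orbit of $x_1$ under the elements with compact support in $O$. If $y\in C$ and $U$ is a relatively compact open neighborhood of $y$ in $O$, then $C$ contains $\cl(G[U]\cdot y)$. So $C$ is open, and $C=O$. This proves the case $k=1$. In general, move the points one at a time, each within the complement in $O$ of the current positions of the others. That complement is connected because $n\geq2$.
\end{proof}

\subsection{Components and finite relations}
Write $\cc(V)$ for the set of components of $V\in\DD$, and $\cc_V(A)$ for the set of those meeting $A$. The next lemma is a form of a theorem of Brown and Kister \cite{BrownKister}.

\begin{lem}
For $V\in\DD$, the group $G[V]$ preserves each component of $V$.
\end{lem}

\begin{proof}
We may assume $V\neq M$, so that $\cl V\neq M$. Suppose that $g\in G[V]$ takes a component $C$ to a different one. Let $\varphi$ be $g$ on $C$ and the identity elsewhere. This map is continuous, since $g$ fixes the frontier of $C$, and it is proper. Its image misses $C$, so its mod $2$ degree is zero. But it is a homeomorphism over $M\setminus\cl V$, so its mod $2$ degree is one.
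\end{proof}

Together with Lemma~\ref{lem:transport}, this shows that supports $A,B\subseteq V$ meet a common component of $V$ exactly when $gA\cap B\neq\varnothing$ for some $g\in G[V]$. A nonempty support $A\subseteq V$ lies in one component exactly when any two nonempty supports inside $A$ are related in this way. Components of supports therefore form an interpreted sort, and each of them is a definable open set.

For $V,V',Z\in\DD$ and $g\in G$, call
\[
\{(C,C')\in\cc(V)\times\cc(V'):g(Z\cap C)\cap C'\neq\varnothing\}
\]
a \emph{coded relation}. Quantification over coded relations is first-order.

\begin{lem}\label{lem:relations}
Every finite subset of $\cc(V)\times\cc(V')$ is a coded relation. Every finite subset of $\cc(V)$ has the form $\cc_V(A)$ with $A\in\DD$.
\end{lem}

\begin{proof}
List the pairs as $(C_i,C_i')$ and choose distinct points $x_i\in C_i$. Take $g\in G$ with $gx_i\in C_i'$. Choose open neighborhoods $B_i$ of $x_i$ with pairwise disjoint closures, such that $\cl B_i\subseteq C_i\cap g^{-1}C_i'$. Let $Z$ be the support of a product of nontrivial elements of the groups $G[B_i]$. Then $(Z,g)$ codes the relation. The same choice of $Z$ proves the second statement.
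\end{proof}

\section{Interpreting arithmetic in locally dense groups}\label{sec:arith}

\subsection{A dynamical test for finiteness}
For $g\in G$ and $P,Q\in\DD$, put
\[
\Cross(g;P,Q)=\{C\in\cc(\supp^e g):g(C\cap P)\cap Q\neq\varnothing\}.
\]

\begin{lem}\label{lem:cross}
\leavevmode
\begin{enumerate}
\item If $\cl P$ is compact and disjoint from $\cl Q$, then $\Cross(g;P,Q)$ is finite for every $g$.
\item If $P$ and $Q$ are nonempty, then $\Cross(g;P,Q)$ can be made arbitrarily large by the choice of $g$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Otherwise there are points $x_1,x_2,\ldots\in P$, lying in distinct components of $\supp^e g$, with $gx_i\in Q$. Pass to a subsequence converging to a point $x$. Components are open, so $x\notin\supp^e g$. Hence $x=gx\in\cl P\cap\cl Q$, a contradiction.

(2) By Lemma~\ref{lem:transport}, some chart homeomorphic to $\R^n$ meets both $P$ and $Q$. Since $n\geq2$, for any $k$ this chart contains $k$ disjoint parallel segments, each running from a point $x_i\in P$ to a point of $Q$. Give them connected open neighborhoods $O_i$ with pairwise disjoint closures. Choose $g_i\in G[O_i]$ with $g_ix_i\in Q\setminus\{x_i\}$, and let $g=g_1\cdots g_k$. The points $x_i$ lie in distinct members of $\Cross(g;P,Q)$.
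\end{proof}

Let $\Fin(A,V)$ say the following: for all nonempty $P,Q\in\DD$, there are $g\in G$ and a coded injection of $\cc_V(A)$ into $\Cross(g;P,Q)$. By Lemmas~\ref{lem:relations} and~\ref{lem:cross}, this formula holds exactly when $\cc_V(A)$ is finite.

\subsection{Numbers and sequences}
A \emph{number} is a pair $(A,V)$ satisfying $\Fin$, up to coded bijection of the families $\cc_V(A)$. By Lemma~\ref{lem:relations}, two such pairs are equivalent exactly when the families have the same size. Every finite size occurs, by Lemmas~\ref{lem:relations} and~\ref{lem:cross}(2).

Let finite families $F_a,F_b,F_c$ have sizes $a,b,c$. Then $a\leq b$ if and only if $F_a$ injects into $F_b$. We have $a+b=c$ if and only if there are injections of $F_a$ and $F_b$ into $F_c$ whose images partition $F_c$. We have $ab=c$ if and only if there are maps $F_c\to F_a$ and $F_c\to F_b$ which together give a bijection onto $F_a\times F_b$. These conditions are first-order by Lemma~\ref{lem:relations}. This interprets standard arithmetic.

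We can also quantify over finite sequences $C_0,\ldots,C_m$ in $\cc(V)$. Such a sequence is given by a family $F$ of size $m+1$, a coded linear order on $F$, and a coded map $F\to\cc(V)$. The term $C_i$ is the image of the element having exactly $i$ predecessors, which is a first-order condition on the number $i$.

\subsection{Word evaluation}
\begin{proof}[Proof of Theorem~\ref{thm:arith}]
It remains to define word evaluation. Let $w=s_m\cdots s_1$, where each letter $s_i$ is one of $g_1^{\pm1},\ldots,g_r^{\pm1}$. The length and the letters of $w$ are arithmetical functions of its code. Consider the following first-order condition on $(w,g_1,\ldots,g_r,h)$. For every nonempty $X\in\DD$ there are $V\in\DD$ and a sequence $C_0,\ldots,C_m$ in $\cc(V)$ with
\[
C_0\subseteq X,\qquad s_iC_{i-1}=C_i\quad(1\leq i\leq m),\qquad C_m\subseteq hX.
\]

If the condition holds, then $h^{-1}s_m\cdots s_1$ moves no nonempty support off itself. Hence $h=s_m\cdots s_1$.

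Conversely, let $h=s_m\cdots s_1$, and put $h_i=s_i\cdots s_1$ and $h_0=1$. Given $X$, shrink it finitely many times to a nonempty open set $O$ such that, for all $i$ and $j$, either $h_i=h_j$ on $O$ or $h_i(\cl O)\cap h_j(\cl O)=\varnothing$. Choose a nonempty support $Y\subseteq O$. The distinct sets among the $h_iY$ are supports with pairwise disjoint closures, so their union $V$ is a support. For any component $C$ of $Y$, the sequence $C_i=h_iC$ is as required.

Quantifying over $w$ defines membership in $\langle g_1,\ldots,g_r\rangle$.
\end{proof}

\section{Covering rank and definable covers}\label{sec:covers}

\subsection{Groups of finite covering rank}
\begin{proof}[Proof of Proposition~\ref{prop:rank}]
By compactness, the condition $K\subseteq\Gamma\cdot(P\times Q)$ is open in the generating tuple of $\Gamma$. It is also unaffected by replacing $\Gamma$ with its closure. So $G$ and $\overline G$ have the same covering rank, and (1) follows from Lemma~\ref{lem:transport}.

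For (2) and (3), call a compact set $C$ \emph{displaceable} if for each $m$ some $f\in G$ makes $C,fC,\ldots,f^mC$ pairwise disjoint. It suffices to find such $f$ in $\overline G$. We claim that in both cases $M$ is a finite union of open sets $U_1,\ldots,U_k$ whose compact subsets are all displaceable. In case (2), take translates of $U$. In case (3), take charts homeomorphic to $\R^n$, obtained from a finite atlas of the compact manifold. The compactly supported homeomorphisms of these charts lie in $\overline G$. We now show that the covering rank is at most $2k$.

Let $L$ be generated by the commutators of pairs of elements of $G$ supported in a compact subset of a single $U_j$. Then $L$ is locally dense. Indeed, let $x\in V$, where $V$ is open and relatively compact in some $U_j$. Choose $g\in G[V]$ and an open neighborhood $D\subseteq V$ of $x$ with $gD\cap D=\varnothing$. For $h\in G[D]$, the element $hgh^{-1}g^{-1}\in L[V]$ agrees with $h$ on $D$. Hence $L[V]\cdot x\supseteq G[D]\cdot x$.

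By Lemma~\ref{lem:transport} for $L$, finitely many of these commutators generate a group $\Gamma$ with $K\subseteq\Gamma\cdot(P\times Q)$. It is therefore enough to show that if $h_1,\ldots,h_m\in G$ are supported in a displaceable set $C$, then all $[h_i,h_j]$ lie in one $2$-generated subgroup of $G$. We use the embedding trick of B.~H.~Neumann and H.~Neumann \cite{Neumann}. Choose $f$ so that the sets $f^jC$ with $0\leq j\leq2^{m+1}$ are pairwise disjoint, and put
\[
a=\prod_{l=1}^m f^{2^l}h_lf^{-2^l},\qquad a_i=f^{-2^i}af^{2^i}.
\]
The element $a_i$ is the product of $h_i$ and of factors supported in the sets $f^{2^l-2^i}C$ with $l\neq i$. The nonzero differences $2^l-2^i$ are pairwise distinct. So $[h_i,h_j]=[a_i,a_j]\in\langle a,f\rangle$.

For (4), the manifold $M^{[2]}$ is connected, so we may enlarge $K$ to be connected and to meet $P\times Q$. A finite-dimensional subspace $E$ of the given fields spans the tangent space of $M^{[2]}$ at each point of an open set $K'\supseteq K$. Non-surjective linear maps $\R^{4n}\to\R^{2n}$ form a finite union of submanifolds of codimension at least $2n+1$. So the pairs in $K'\times E^{4n}$ for which the tuple fails to span at the point form a finite union of submanifolds of dimension less than $\dim E^{4n}$. By Sard's theorem, some $4n$ fields span at every point of $K$. The group generated by their flows has an open orbit through each point of $K$, so $K$ lies in one orbit. The time-$1$ and time-$\sqrt2$ maps of these flows are $8n$ elements of $\overline G$ generating a dense subgroup of that group.
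\end{proof}

\subsection{Coded covers}
Let $M^+=M\cup\{\infty\}$ be the one-point compactification, with a fixed metric $d$. The point $\infty$ is isolated if $M$ is closed.

A \emph{frame} is a pair $(P,W)$ of nonempty supports such that $\cl P\subseteq W$ and $\cl W$ is a compact proper subset of $M$. Fix a frame. For a tuple $S=(s_1,\ldots,s_m)$ in $G$ and $I\subseteq\{1,\ldots,m\}$, put
\[
X_I=\bigcap_{i\in I}s_iW\ \setminus\ \bigcup_{i\notin I}s_i(\cl P)\ \subseteq M^+,
\]
where the empty intersection is $M^+$. A point $x$ lies in $X_I$ for $I=\{i:x\in s_iW\}$, so these sets form a finite open cover $\CC(S)$ of $M^+$. Only $X_\varnothing$ contains $\infty$, and the other members are relatively compact in $M$. Observe that
\begin{equation}\label{eq:small}
X_I\cap s_iP\neq\varnothing\quad\Longrightarrow\quad X_I\subseteq s_iW.
\end{equation}

We say that $S$ and $\CC(S)$ are \emph{$\rho$-coded} if the entries of $S$ lie in a $\rho$-generated subgroup. Such a tuple is given by $\rho$ group elements and one number listing words in them. By Theorem~\ref{thm:arith}, for fixed $\rho$ we can quantify over $\rho$-coded tuples of arbitrary length. The sets $X_I\cap M$ and their finite intersections are uniformly definable, with the indices coded by numbers.

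\begin{lem}\label{lem:mesh}
For every $\varepsilon>0$, some $\CC(S)$ has mesh at most $\varepsilon$. If $G$ has covering rank at most $r$, then $S$ can be taken $2r$-coded.
\end{lem}

\begin{proof}
Let $Q=M\setminus\cl W$ and $L=\{x:d(x,\infty)\geq\varepsilon/2\}$. The compact set $L$ lies in the first projection of a compact subset of $M^{[2]}$. So there is a finite $S_1\subseteq G$ with $L\subseteq S_1P$. Put $L'=S_1(\cl W)$, and choose a finite $S_2\subseteq G$ such that
\[
\{(x,y)\in L\times L':d(x,y)\geq\varepsilon/2\}\subseteq S_2\cdot(P\times Q).
\]
Under the rank hypothesis, each of $S_1,S_2$ can be chosen in an $r$-generated subgroup. Let $S$ list $S_1\cup S_2$.

A member of $\CC(S)$ missing $L$ has diameter at most $\varepsilon$. A member containing a point $x\in L$ lies in $L'$ by \eqref{eq:small}. By \eqref{eq:small} again, it contains no $y$ with $d(x,y)\geq\varepsilon/2$.
\end{proof}

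Let $\Fine_\rho(P,W)$ say that every $(\rho+1)$-coded cover is refined by a $\rho$-coded cover. This is first-order, because refinement can be tested in $M$ provided we require $X'_\varnothing\cap M\subseteq X_\varnothing$ for the members containing $\infty$.

\begin{lem}\label{lem:fine}
A frame satisfies $\Fine_\rho$ if and only if it has $\rho$-coded covers of arbitrarily small mesh.
\end{lem}

\begin{proof}
Such covers give $\Fine_\rho$ by the Lebesgue covering lemma. Conversely, assume $\Fine_\rho$. Suppose that $S'$ is $\rho$-coded and $\CC(S')$ refines $\CC(S)$. For $s\in G$, the cover $\CC(S',s)$ is $(\rho+1)$-coded and refines $\CC(S,s)$. By induction on the length of $S$, every $\CC(S)$ thus has a $\rho$-coded refinement. Now apply the first part of Lemma~\ref{lem:mesh}.
\end{proof}

\subsection{Expressing null-homotopy}
For $A\subseteq M$ open, let $\Ner(S,A)$ be the nerve of the indexed cover $(X_I\cap A)_I$ of $A$. Let $A\subseteq B$, and write $X'_J$ for the members of $\CC(S')$. A \emph{projection} is a simplicial map $\pi\colon\Ner(S',A)\to\Ner(S,B)$ with $X'_J\cap A\subseteq X_{\pi(J)}$ for every vertex $J$. Define $\Null_\rho(A,B)$ to mean:
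\begin{quote}
for every $\rho$-coded $S$ there are a $\rho$-coded $S'$ and a null-homotopic projection $\Ner(S',A)\to\Ner(S,B)$.
\end{quote}

We use this only when $A$ and $B$ are unions of members of a $\rho$-coded cover, intersected with $M$. It is then first-order. Indeed, the finite complexes and the map $\pi$ are coded by numbers, and it is expressible that a number codes the correct nerve or a projection. A simplicial map of finite complexes is null-homotopic exactly when, after subdividing the domain, a finite chain of contiguous maps joins a simplicial approximation of it to a constant \cite[Section 3.5]{Spanier}. This condition is computably enumerable, and so arithmetical.

\begin{lem}\label{lem:null}
Assume $\Fine_\rho$, and let $A\subseteq B$ be nonempty open subsets of $M$.
\begin{enumerate}
\item If $A\subseteq D\subseteq B$ for a closed coordinate ball $D$, then $\Null_\rho(A,B)$ holds.
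\item If $\Null_\rho(A,B)$ holds and $\cl B$ is compact, then $A$ is null-homotopic in every open set $O\supseteq\cl B$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Regard $D$ as a Euclidean ball. Given $S$, choose $\eta>0$ such that each $\eta$-ball of $D$ lies in a member of $\CC(S)$. Choose a $\rho$-coded $S'$ such that the sets $X'_J\cap D$ have diameter less than $\eta/2$. For each vertex $J$ of $\Ner(S',A)$, pick $a_J\in X'_J\cap A$, and pick $\pi(J)$ so that $X_{\pi(J)}$ contains the $\eta$-ball of $D$ about $a_J$. Then $\pi$ is a projection.

Let $\alpha\colon|\Ner(S',A)|\to D$ be the affine extension of $J\mapsto a_J$, and let $\kappa\colon B\to|\Ner(S,B)|$ be given by a partition of unity. If $z$ lies in a simplex with vertex $J$, then $\alpha(z)$ is within $\eta$ of $a_J$, and so lies in $X_{\pi(J)}$. Therefore $\pi(z)$ and $\kappa\alpha(z)$ both lie in the simplex spanned by all $I$ with $\alpha(z)\in X_I$. So $\pi$ is homotopic to $\kappa\alpha$, which factors through $D$.

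(2) Embed $M$ as a closed neighborhood retract in a Euclidean space. Choose $\eta>0$ so that the retraction is defined on the $\eta$-neighborhood of $\cl B$ and maps it into $O$. Choose a $\rho$-coded $S$ such that the sets $X_I\cap B$ have diameter less than $\eta$. Send each vertex $I$ of $\Ner(S,B)$ to a point of $X_I\cap B$, and extend affinely to a map $\alpha$. Its image lies in the $\eta$-neighborhood of $B$.

Let $\pi\colon\Ner(S',A)\to\Ner(S,B)$ be a null-homotopic projection, and let $\kappa\colon A\to|\Ner(S',A)|$ be given by a partition of unity. For $y\in A$, the point $\alpha\pi\kappa(y)$ is within $\eta$ of $y$. Retract the straight-line homotopy between the two. This gives a homotopy in $O$ from the inclusion of $A$ to a map factoring through $\pi$.
\end{proof}

\subsection{Removing the frame}\label{subsec:star}
Let $\Dim$ be the sentence saying that, for all pairwise disjoint nonempty supports $A_1,\ldots,A_4$, there is $g$ such that $gA_1,gA_2,gA_3,gA_4$ meet $A_2,A_1,A_3,A_4$ respectively. It holds in dimension at least two by Lemma~\ref{lem:transport}. It fails in dimension one, since homeomorphisms of the line or circle preserve the linking of two pairs of points.

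For a formula $\Phi(P,W)$, let $\Phi^*$ be the sentence
\[
\Dim\ \wedge\ \forall W_0\ \exists W\subseteq W_0\ \forall P_0\subseteq W\ \exists P\subseteq P_0\ \ \Phi(P,W),
\]
where the quantifiers range over nonempty supports. Either quantifier can force $(P,W)$ to be a frame by choosing small sets. So for a locally dense action on any connected manifold we have two implications. If the dimension is at least two and every frame satisfies $\Phi$, then $\Phi^*$ holds. If $\Phi^*$ holds, then the dimension is at least two and some frame satisfies $\Phi$.

\section{Action rigidity of locally dense groups}\label{sec:rigidity}

\subsection{Asymptotically cell-like maps}
A map $f\colon Y\to T$ to a metric space is an \emph{$\varepsilon$-equivalence} if there are $g\colon T\to Y$ and homotopies $fg\simeq\id_T$ and $gf\simeq\id_Y$ such that the tracks of the first, and the $f$-images of the tracks of the second, have diameter less than $\varepsilon$.

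\begin{thm}[$\alpha$-approximation]\label{thm:alpha}
Let $T$ be a closed $n$-manifold with a compatible metric, where $n\geq2$. For every $\alpha>0$ there is $\varepsilon>0$ such that every $\varepsilon$-equivalence from a closed $n$-manifold to $T$ is within $\alpha$ of a homeomorphism.
\end{thm}

This is due to Chapman and Ferry for $n\geq5$ \cite{ChapmanFerry}, to Ferry and Weinberger for $n=4$ \cite{FerryWeinberger}, and to Jakobsche for $n=2,3$ \cite{Jak2,Jak3}, the last case using the Poincar\'e theorem. The formulation above is \cite[Theorem 4.7]{LytchakNagano}.

\begin{defn}
Let $X$ be a compact metric space and let $O\subseteq X$ be open. A sequence of maps $f_k\colon N_k\to X$ from manifolds is \emph{asymptotically cell-like over $O$} if the following hold.
\begin{enumerate}
\item[(a)] For each compact $C\subseteq O$, the set $f_k^{-1}(C)$ is compact for all large $k$.
\item[(b)] Each open neighborhood $V$ of a point $x\in O$ contains an open neighborhood $V'$ of $x$ such that, for all large $k$, the set $f_k^{-1}(V')$ is nonempty and null-homotopic in $f_k^{-1}(V)$.
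\end{enumerate}
\end{defn}

We write $o(1)$ for a quantity tending to zero with $k$, uniformly in all other variables. The definition is local on $O$, and it is unaffected by changing the maps by $o(1)$. The next proof is an approximate version of the lifting argument for cell-like maps \cite{Lacher}.

\begin{prop}\label{prop:celllike}
Let $T$ be a closed manifold of dimension at least two. Let $f_k\colon Y_k\to T$ be asymptotically cell-like over $T$, where the $Y_k$ are closed manifolds. For large $k$, the map $f_k$ is within $o(1)$ of a homeomorphism.
\end{prop}

\begin{proof}
We first prove a lifting property. For every $\varepsilon>0$ there is $\delta>0$ such that the following holds for all large $k$. Let $Z_0\subseteq Z$ be compact metric spaces, and let $u\colon Z\to T$ and $v\colon Z_0\to Y_k$ satisfy $d(f_kv,u)<\delta$ on $Z_0$. Then $v$ extends over $Z$ with $d(f_kv,u)<\varepsilon$.

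Embed $T$ in some $\R^q$ and put $c=2^q$. By (b) and compactness of $T$, there are $0<\delta_0<\cdots<\delta_c=\varepsilon$ with $4\delta_j\leq\delta_{j+1}$ and the following property. For all large $k$, all $x\in T$ and all $j<c$, the set $f_k^{-1}B(x,2\delta_j)$ is nonempty and null-homotopic in $f_k^{-1}B(x,\delta_{j+1}/2)$. Put $\delta=\delta_0$.

Intersecting $T$ with a fine grid of closed cubes gives a finite cover by closed pieces of diameter less than $\delta$. Color the cubes by the parities of their coordinates. This uses $c$ colors, and pieces of one color are disjoint. Let $Z_j$ be the union of $Z_0$ and the $u$-preimages of the pieces having one of the first $j$ colors.

Suppose that $v$ is defined on $Z_j$ with error less than $\delta_j$. Let $F$ be a piece of the next color, and let $x\in F$. Then $v$ maps $Z_j\cap u^{-1}F$ into $f_k^{-1}B(x,2\delta_j)$. This restriction is null-homotopic in the open set $f_k^{-1}B(x,\delta_{j+1}/2)$, which is an absolute neighborhood retract. By Borsuk's homotopy extension theorem, it extends over $u^{-1}F$ with values in that set. Doing this for every piece of this color extends $v$ to $Z_{j+1}$ with error less than $\delta_{j+1}$. Since $Z_c=Z$, the lifting property follows.

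Now fix $\varepsilon$. Decrease $\delta$ so that $\delta$-close maps to $T$ are homotopic with tracks of diameter less than $\varepsilon$. Apply the lifting property with $\delta$ in place of $\varepsilon$, with $u=\id_T$ and $Z_0=\varnothing$. For large $k$ this gives $g\colon T\to Y_k$ with $d(f_kg,\id_T)<\delta$. Next apply it on $Y_k\times[0,1]$ with $u(y,t)=f_k(y)$, where $v$ is $gf_k$ at one end and the identity at the other. We conclude that $f_k$ is a $3\varepsilon$-equivalence for large $k$.

The dimension of a closed manifold is the top degree of its nonzero mod $2$ homology. So $\dim Y_k=\dim T$, and Theorem~\ref{thm:alpha} applies.
\end{proof}

\subsection{Sketches}
Let $M$ be the interior of a compact connected manifold of dimension at least two. Fix $r$, and put $\rho=2r$. The space $M^+$ is obtained from the compact manifold by attaching a cone on its boundary. So it embeds as a neighborhood retract in a Euclidean space, whose metric we use. For each $k$, fix a finite set $\Lambda_k\subseteq M^+$ which contains $\infty$ and is at distance less than $1/k$ from every point of $M^+$.

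Fix also a sequence of triples $(A_i,D_i,B_i)$. Here $A_i$ and $B_i$ are nonempty, open and relatively compact in $M$, and $D_i$ is a closed coordinate ball with $\cl A_i\subseteq\Int D_i$ and $D_i\subseteq B_i$. We require that for every neighborhood $V$ of a point $x\in M$, some $i$ satisfies $x\in A_i$ and $\cl B_i\subseteq V$. Call $i$ \emph{$k$-admissible} if $i\leq k$, the set $A_i$ contains a $2/k$-ball of $M^+$, and the $2/k$-neighborhoods of $A_i$ and $D_i$ in $M^+$ lie in $D_i$ and $B_i$ respectively. Each $i$ is $k$-admissible for all large $k$.

Let $H$ be a locally dense group on a connected manifold $N$ of dimension at least two, with a given frame. Let $(X_I)$ be a $\rho$-coded cover of $N^+$, with labels $\lambda(I)\in\Lambda_k$. For $E\subseteq M^+$, put
\[
U(E)=N\cap\bigcup_{\lambda(I)\in E}X_I.
\]
The labelled cover is a \emph{$k$-sketch of $M$} if it satisfies the following.
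\begin{enumerate}
\item[(S1)] We have $\lambda(\varnothing)=\infty$, and $|\lambda(I)-\lambda(J)|\leq4/k$ whenever $X_I\cap X_J\cap N\neq\varnothing$.
\item[(S2)] For each $k$-admissible $i$, the set $U(A_i)$ is nonempty and $\Null_\rho(U(A_i),U(B_i))$ holds.
\end{enumerate}
For fixed $k$, the manifold $M$ enters these conditions only through finitely many finite tables concerning $\Lambda_k$. The labelling is coded by a number. So being a $k$-sketch is a first-order property. When $N=M$, a sketch is \emph{accurate} if every point of each $X_I$ is at distance less than $2/k$ from $\lambda(I)$.

\begin{lem}\label{lem:sketch-exists}
Let $G\leq\Homeo(M)$ be locally dense of covering rank at most $r$. Every frame satisfies $\Fine_\rho$ and has an accurate $k$-sketch for every $k$.
\end{lem}

\begin{proof}
The first assertion follows from Lemmas~\ref{lem:mesh} and~\ref{lem:fine}. Take a $\rho$-coded cover of mesh at most $1/k$. Label $X_\varnothing$ by $\infty$, and label every other nonempty member by a point of $\Lambda_k$ at distance less than $1/k$ from it. This gives accuracy and (S1). If $i$ is $k$-admissible, then $\varnothing\neq U(A_i)\subseteq D_i\subseteq U(B_i)$. So Lemma~\ref{lem:null}(1) gives (S2).
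\end{proof}

\begin{lem}\label{lem:sketch-map}
For each large $k$, let $H_k$ be a locally dense group on a connected manifold $N_k$ of dimension at least two. Suppose that some frame for $H_k$ satisfies $\Fine_\rho$ and has a $k$-sketch of $M$. Then there are maps $f_k\colon N_k\to M^+$, asymptotically cell-like over $M$, with
\begin{equation}\label{eq:labels}
|f_k(y)-\lambda(I)|=o(1)\qquad(y\in X_I\cap N_k).
\end{equation}
\end{lem}

\begin{proof}
Take a partition of unity $(\phi_I)$ on $N_k$ subordinate to the sketch. By (S1), the point $\sum_I\phi_I(y)\lambda(I)$ is within $4/k$ of $\lambda(I)$ whenever $y\in X_I$. Retracting it to $M^+$ defines $f_k$ and gives \eqref{eq:labels}.

If $C\subseteq M$ is compact, then the closed set $f_k^{-1}(C)$ misses $X_\varnothing$ for large $k$. The other members of the sketch are relatively compact in $N_k$, so (a) holds.

Given $x\in V$, choose $i$ with $x\in A_i$ and $\cl B_i\subseteq V$. Choose an open neighborhood $V'$ of $x$ with $\cl V'\subseteq A_i$. By \eqref{eq:labels}, for large $k$ we have
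\[
f_k^{-1}(V')\subseteq U(A_i),\qquad \cl U(B_i)\subseteq f_k^{-1}(V).
\]
The set $\cl U(B_i)$ is compact because $\infty\notin B_i$. By (S2) and Lemma~\ref{lem:null}(2), the set $f_k^{-1}(V')$ is null-homotopic in $f_k^{-1}(V)$. Finally, choose $j$ with $\cl B_j\subseteq V'$. For large $k$, the set $f_k^{-1}(V')$ contains the nonempty set $U(A_j)$.
\end{proof}

\subsection{Closed manifolds}
\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Let $\Phi_k(P,W)$ say that $\Fine_\rho$ holds and that there is a $k$-sketch of $M$. By Lemma~\ref{lem:sketch-exists} and Section~\ref{subsec:star}, each sentence $\Phi_k^*$ has property (1). We claim that one of them has property (2).

Otherwise, for every $k$ there is a locally dense group satisfying $\Phi_k^*$ on a connected manifold $N_k\not\cong M$. Let $f_k$ be as in Lemma~\ref{lem:sketch-map}. The point $\infty$ is isolated in $M^+$. So for large $k$, the set $f_k^{-1}(M)$ is nonempty, open and compact. Hence it equals $N_k$, and $N_k$ is closed. Proposition~\ref{prop:celllike} now gives $N_k\cong M$ for large $k$, a contradiction.
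\end{proof}

\subsection{Manifolds with boundary}
We now prove Theorem~\ref{thm:boundary}. Fix $r$ as in Proposition~\ref{prop:rank}(3). If the boundary $\Sigma$ of the compact manifold is empty, take $\Theta_M=\Theta_{M,r}$. Assume from now on that $\Sigma\neq\varnothing$.

Choose a collar $\Sigma\times(-100,\infty)\subseteq M$ such that the sets $M_a=M\setminus(\Sigma\times(a,\infty))$ are compact for $a>-100$. Let $t\colon M^+\to[-50,50]$ be the truncated collar coordinate, equal to $-50$ on $M_{-50}$ and to $50$ at $\infty$. A smooth compactly supported function $\beta$ on $(-100,\infty)$ defines a \emph{collar flow} $(\sigma,s)\mapsto(\sigma,\theta^u(s))$, where $\theta^u$ is the flow of $\beta(s)\partial_s$.

\begin{lem}\label{lem:collar}
Let $G\leq\Homeo(M)$ be locally approximating, and let $\beta$ be supported in an open interval $J$. Each time-$u$ map of the collar flow is a uniform limit of elements of $G[\Sigma\times J]$.
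\end{lem}

\begin{proof}
Take a finite partition of unity $(\chi_j)$ on $\Sigma$ subordinate to charts. The time-$u$ map is the product of the homeomorphisms $(\sigma,s)\mapsto(\sigma,\theta^{u\chi_j(\sigma)}(s))$. Each has compact support in a chart contained in $\Sigma\times J$. Approximate each factor.
\end{proof}

Let $\tau$ be the time-$10$ map of a collar flow with $\beta\geq0$ and $\beta=1$ on $[-70,70]$, extended by $\tau(\infty)=\infty$. Let $\omega$ be its modulus of continuity. We add two first-order conditions to the definition of a $k$-sketch in a group $H$.
\begin{enumerate}
\item[(S3)] There is $h\in H$ such that $|\tau\lambda(I)-\lambda(J)|\leq\omega(2/k)+3/k$ whenever $hX_I\cap X_J\cap N\neq\varnothing$.
\item[(S4)] For each $\rho$-coded tuple $(s_1,\ldots,s_m)$, there is $g\in H$ which is the identity on $U(M_{-4})$, and such that no $gs_iW$ meets an $X_J$ with $\lambda(J)\notin M_{-2}$.
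\end{enumerate}
Let $\Psi_k(P,W)$ say that $\Fine_\rho$ holds and that some $k$-sketch satisfies (S3) and (S4).

Once $k$ is large, depending only on the data fixed on $M$, every locally approximating $G\leq\Homeo(M)$ satisfies $\Psi_k^*$. To see this, take an accurate sketch. For (S3), choose $h$ within $1/k$ of $\tau$. For (S4), accuracy gives $U(M_{-4})\subseteq M_{-3.5}$, and every $X_J$ meeting $M_{-3}$ has its label in $M_{-2}$. By Lemma~\ref{lem:collar}, any compact set can be moved into $M_{-3}$ by an element of $G$ fixing $M_{-3.5}$ pointwise.

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
As in the closed case, it suffices to prove the following. If for each large $k$ a locally dense group on a connected manifold $N_k$ satisfies $\Psi_k^*$, then $N_k\cong M$ for all large $k$. Let $f_k$ be as in Lemma~\ref{lem:sketch-map}, let $h_k$ witness (S3), and put $t_k=t\circ f_k$. By (S3) and \eqref{eq:labels},
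\begin{equation}\label{eq:equivariant}
|f_kh_k^{\pm1}-\tau^{\pm1}f_k|=o(1).
\end{equation}
We take $k$ large throughout.

\emph{Step 1: a copy of the collar in $N_k$.} We wrap the collar into a closed manifold, as in Siebenmann's gluing construction \cite{Siebenmann}. Put $E=\{|t_k|<20\}$. By \eqref{eq:equivariant}, the map $h_k^{\pm1}$ changes $t_k$ by $\pm10+o(1)$ on $E$. Moreover, $h_k$ maps $\{t_k\geq20\}$ into itself, and $h_k^{-1}$ maps $\{t_k\leq-20\}$ into itself. So an $h_k$-orbit meeting $E$ does so in at most five consecutive points. For any $a\in[-5,5]$, one of these points has $|t_k-a|\leq5+o(1)$.

Let $Y_k$ be the quotient of $E$ by the orbit relation. This relation is closed and the quotient map is open, so $Y_k$ is Hausdorff. The quotient map is injective on each set $E_a=\{|t_k-a|<4\}$ contained in $E$, and it maps the compact set $\{|t_k|\leq6\}$ onto $Y_k$. Hence $Y_k$ is a closed manifold. We regard the sets $E_a$ as open subsets of $Y_k$.

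Let $T=\Sigma\times\R/10\Z$, with covering map $p\colon\Sigma\times\R\to T$, and embed $T$ as a Euclidean neighborhood retract. By \eqref{eq:equivariant}, the values of $pf_k$ on one equivalence class in $E$ are within $o(1)$ of one another. Average them with weights $20-|t_k|$ and retract to $T$. This gives a continuous map $F_k\colon Y_k\to T$ with $F_k[y]$ within $o(1)$ of $pf_k(y)$ for all $y\in E$.

For $|a|\leq5$, the $F_k$-preimage of $p(\Sigma\times[a-3.5,a+3.5])$ lies in $E_a$. On $E_a$, the maps $F_k$ and $pf_k$ differ by $o(1)$. So $(F_k)$ is asymptotically cell-like over $T$. By Proposition~\ref{prop:celllike}, there are homeomorphisms $\varphi_k\colon Y_k\to T$ within $o(1)$ of $F_k$. Restricting $\varphi_k^{-1}p$ gives an open embedding
\[
c_k\colon\Sigma\times(-3,3)\longrightarrow E_0\subseteq N_k.
\]
The map $f_kc_k$ is within $o(1)$ of the inclusion, and the image of $c_k$ contains $\{|t_k|\leq2\}$.

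\emph{Step 2: a copy of $M$ in $N_k$.} Using the neighborhood retraction of $M^+$ to interpolate, change $f_k$ by $o(1)$ so that $f_kc_k$ is the inclusion on $\Sigma\times[-1,1]$. Then $f_k$ is a homeomorphism over $\Sigma\times[-\frac12,\frac12]$. So $f_k^{-1}(M_0)$ is a compact manifold with boundary $c_k(\Sigma\times\{0\})$.

Double the maps $f_k\colon f_k^{-1}(M_0)\to M_0$ along the boundary. The doubled maps are homeomorphisms over a fixed neighborhood of the seam, and elsewhere they are copies of $f_k$. They are therefore asymptotically cell-like, and by Proposition~\ref{prop:celllike} they are within $o(1)$ of homeomorphisms. Restrict the inverse of such a homeomorphism to $M'=\Int M_{-1/2}$ in the first half of the double. This gives an open embedding $e\colon M'\to N_k$ such that $f_ke$ is within $o(1)$ of the inclusion and $e(M')\supseteq f_k^{-1}(M_{-1})$. By \eqref{eq:labels}, for large $k$ we have
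\begin{equation}\label{eq:core}
e(M_{-5})\subseteq U(M_{-4}),\qquad U(M_{-2})\subseteq e(M').
\end{equation}
Fix such a $k$. Note that $M'\cong M$.

\emph{Step 3: exhausting $N_k$.} Let $L\subseteq N_k$ be compact. By Lemma~\ref{lem:fine}, there is a $\rho$-coded tuple $(s_i)$ such that the member of its cover containing $\infty$ misses $L$. Then $L\subseteq\bigcup_is_iW$. Take $g$ from (S4), so that $gL\subseteq U(M_{-2})$. By \eqref{eq:core}, the map $e_L=g^{-1}e$ is an open embedding which agrees with $e$ on $M_{-5}$ and whose image contains $L$.

We finish with Brown's monotone union argument \cite{Brown}. Let $e'\colon M'\to N_k$ be an open embedding agreeing with $e$ on $M_{-5}$. Let $-5\leq a<b<-\frac12$, and let $L\subseteq N_k$ be compact. Choose a homeomorphism $\xi$ of $M'$ supported in $M_b$ with $\xi(M_a)\subseteq M_{-5}$. Extend $e'\xi(e')^{-1}$ by the identity to a homeomorphism $\xi'$ of $N_k$. Put
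\[
e''=(\xi')^{-1}\circ e_{L'}\circ\xi,\qquad L'=L\cup e'(M_b).
\]
For $x\in M_a$ we have $e_{L'}\xi x=e'\xi x=\xi'e'x$, so $e''=e'$ on $M_a$. Since $\xi'$ is supported in the image of $e_{L'}$, the embeddings $e''$ and $e_{L'}$ have the same image. In particular, the image of $e''$ contains $L$.

Let $L_1\subseteq L_2\subseteq\cdots$ exhaust $N_k$ by compact sets. Iterating the last construction gives open embeddings $e_j$ and numbers $a_j$ increasing to $-\frac12$, such that $L_j\subseteq e_j(M_{a_j})$ and $e_{j+1}=e_j$ on $M_{a_j}$. Their limit is a bijective local homeomorphism $M'\to N_k$.
\end{proof}

\subsection{Surfaces}
In dimension two, components of supports already carry enough information.

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
The sentence $\Dim$ shows that $\dim N\geq2$. Let $\Delta$ be a finite simple graph. Let $\sigma_\Delta$ assert that there are components of supports $C_v$ and $C_e$, indexed by the vertices and edges, with the following properties. The $C_v$ are pairwise disjoint, the $C_e$ are pairwise disjoint, and $C_e$ meets $C_v$ exactly when $v\in e$.

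If $\Delta$ embeds in the manifold, then there are connected open sets $O_v,O_e$ with this intersection pattern. Lemma~\ref{lem:transport} moves a component of a small support within $O_e$ so that it meets both sets $O_v$ with $v\in e$. Call the result $C_e$. In the same way we find $C_v\subseteq O_v$ meeting each $C_e$ with $v\in e$. Thus $\sigma_\Delta$ holds.

Conversely, suppose that $\sigma_\Delta$ holds on a surface. In each $C_v$ choose a polygonal tree meeting the incident sets $C_e$. In each $C_e$ choose a polygonal arc joining the two relevant trees and meeting them only at its endpoints. Contracting the trees embeds $\Delta$ in the surface.

Suppose that a connected simple graph with $\nu$ vertices and $\mu\geq3$ edges embeds in a closed connected surface $F$. Each complementary region has Euler characteristic at most one and boundary length at least three. So
\begin{equation}\label{eq:euler}
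\chi(F)\leq\nu-\mu+2\mu/3,
\end{equation}
with equality only if all regions are discs bounded by $3$-cycles. In particular, large complete graphs do not embed in $M$. Every finite graph embeds in a manifold of dimension at least three, so $N$ is a surface. Moreover, the same graphs embed in $M$ and in $N$.

Let $\Delta$ be the $1$-skeleton of the barycentric subdivision of a triangulation of $M$. The right side of \eqref{eq:euler} is then $\chi(M)$, so $\chi(N)\leq\chi(M)$. By symmetry, equality holds. Hence $N$ is obtained from $\Delta$ by attaching $2\mu/3$ discs along $3$-cycles. No cycle is used twice, since two such discs would form a sphere filling $N$, and $\Delta$ has more than three vertices. The $3$-cycles of $\Delta$ are exactly the boundaries of the $2\mu/3$ triangles of the subdivision. So each is used once, and $N\cong M$.
\end{proof}

\end{document}
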